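\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\begin{document}

\title[]{On the weak Duffin--Schaeffer conjecture\\ with a moving target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct a function $\psi$ with $\sum_q \varphi(q)\psi(q)/q=\infty$ such that, for almost every real $x$, the inequality
$$ \norm{qx-\sqrt{q}} < \psi(q)$$
has only finitely many solutions $q \in \mathbb{N}$. No coprimality is imposed. The weak Duffin--Schaeffer conjecture with a moving target is therefore false, which settles a question of Hauke and Ram\'irez. The proof combines chains of increasing primes $p_i \mid n+i$, the central limit theorem and a rescaling of the denominators. There are also counterexamples with extra divergence and with targets converging to any given limit. Finally, we solve a problem of Hesseling and Ram\'irez: Rogers' theorem on unions of residue classes extends to intervals if and only if their length is at most 1.
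\end{abstract}

\maketitle

\section{Approximation with a Moving Target}
\subsection{Introduction.} Let $\lambda$ be Lebesgue measure on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, let $\norm{\cdot}$ be the distance to the nearest integer and let $\varphi$ be Euler's function. For a real sequence $y=(y_q)$, called the target, put
$$ W(y,\psi)=\left\{x\in\mathbb{T}: \norm{qx-y_q}<\psi(q) \mbox{ for infinitely many } q \in \mathbb{N}\right\}.$$
The following question is known as the weak Duffin--Schaeffer conjecture with a moving target.
\begin{quote}
\textit{Let $\psi:\mathbb{N}\to[0,\infty)$ be an arbitrary function with the property
$$\sum_{q\in\mathbb{N}}\frac{\psi(q)\varphi(q)}{q}=\infty.$$
Does one have for every sequence $y=(y_q)_{q\in\mathbb{N}}$ that $\lambda(W(y,\psi))=1$?}
(M. Hauke and F. Ram\'irez \cite[Question 1]{hr})
\end{quote}

The word `weak' means that numerators need not be coprime to $q$. For $y_q=0$ the answer is yes by the theorem of Koukoulopoulos and Maynard \cite{km}, and a proof for every constant target was recently announced by OpenAI \cite{openai}. There is a good reason to expect the same in general. The solutions $x$ for a given $q$ form $q$ equally spaced intervals, and changing $y_q$ merely rotates them. The only obstacle to full measure is overlap between different $q$, and one would guess that overlap is largest when nothing is rotated.

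\subsection{An explicit counterexample.}
We show that the answer is no.

\begin{theorem}[Explicit version] \label{thm:one}
There is a function $\psi:\mathbb{N}\to[0,1/2]$ with
$$\sum_{q=1}^{\infty}\frac{\varphi(q)}{q}\psi(q)=\infty$$
such that, for almost every $x$, only finitely many $q$ satisfy $\norm{qx-\sqrt q}<\psi(q)$.
\end{theorem}

Since all numerators are allowed, no notion of reduced fraction adapted to the target can repair the statement. The proof first builds finite families of denominators whose intervals overlap far more than in the unrotated case. These families need very particular targets. We then multiply all denominators in a family by one integer $d$, chosen so that the numbers $\sqrt{dq}$ land close to those targets modulo 1.

\subsection{A refined counterexample.}
The second step uses little about the square root. Call a target $y$ \emph{flexible} if, for every finite nonempty set $Q$ of squarefree positive integers, the set
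$$ \left\{ (y_{dq})_{q\in Q} : d \in \mathbb{N},~\varphi(d)\geq d/4 \right\} \qquad \mbox{is dense in}~\mathbb{T}^Q.$$
Lemma \ref{lem:flex} gives examples: $y_q=q^a$ for every positive rational $a\notin\mathbb{Z}$, the harmonic mean of $1,\dots,q$, and almost every sequence.

\begin{theorem}[Refined version] \label{thm:two}
Let $f:[0,\infty)\to[1,\infty)$ be nondecreasing with $f(t)=o(\sqrt t)$ as $t \to \infty$.
\begin{enumerate}
\item For every flexible target $y$ there is $\psi:\mathbb{N}\to[0,1/2]$ with
\begin{equation} \label{eq:main}
\sum_{q=1}^{\infty}\frac{\varphi(q)}{q}\cdot\frac{\psi(q)}{f(\log (q/\varphi(q)))}=\infty \qquad \mbox{and} \qquad \lambda(W(y,\psi))=0.
\end{equation}
\item For every real sequence $y^*$ there are a target $y$ with $y_q-y_q^*\to0$ and a function $\psi:\mathbb{N}\to[0,1/2]$ satisfying \eqref{eq:main}.
\end{enumerate}
\end{theorem}

Since $q/\varphi(q)=\mathcal{O}(\log\log q)$, the conjecture remains false if one assumes that the series still diverges after its terms are divided by $(\log\log\log q)^{1/2-\delta}$, where $0<\delta<1/2$. The second part shows that the result for constant targets does not extend to convergent ones, whatever the limit. It is also worth comparing with independent, uniformly distributed $y_q$. If $\psi$ is fixed and $\sum\psi(q)=\infty$, then the Borel--Cantelli lemma and Fubini's theorem give $\lambda(W(y,\psi))=1$ almost surely. By Theorem \ref{thm:two} the quantifiers cannot be exchanged: almost every target has its own counterexample $\psi$.

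We do not know whether the growth rate $\sqrt t$ is optimal. Our functions $\psi$ are far from monotone, and we make no claim about the monotone problem studied by Michaud and Ram\'irez \cite{mr}.

\subsection{Thickened residue classes.}
For points in place of intervals, the guess about overlaps is correct. A theorem of Rogers \cite[p.~242]{halb} says that a finite union of residue classes $a_i+b_i\mathbb{Z}$ in the integers has density at least that of the union of the classes $b_i\mathbb{Z}$. Given moduli $b_1,\dots,b_r \in \mathbb{N}$, a vector $a\in\mathbb{R}^r$ and a length $\eta>0$, let $D_\eta(a)$ be the density of
$$\bigcup_{i=1}^{r}\left(a_i+[0,\eta]+b_i\mathbb{Z}\right)\subset\mathbb{R}.$$
Here the density of a periodic set is its measure in one period divided by the length of the period. Hesseling and Ram\'irez \cite[Theorem 1.2]{hes} proved that $D_\eta(a)\geq D_\eta(0)$ for $\eta=1,1/2,1/4,\dots$ and asked whether this holds for all lengths \cite[Problem 1.6]{hes}.

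\begin{theorem} \label{thm:three}
The inequality $D_\eta(a)\geq D_\eta(0)$ holds for all choices of moduli and all $a$ if and only if $\eta\leq1$. Moreover, for every $\varepsilon>0$ there are a length $\eta$, distinct squarefree moduli and an integer vector $a$ with
$$D_\eta(a)<\varepsilon \qquad \mbox{and} \qquad D_\eta(0)>1-\varepsilon.$$
\end{theorem}

\subsection{Related results} The weak conjecture for a constant target is stated by Chow and Technau \cite[Conjecture 1.22]{ct}, and the rational case is due to Beresnevich, Hauke and Velani \cite{bhv}. The closest earlier counterexamples concern the problem in which numerators must be coprime to $q$. Hauke and Ram\'irez \cite{hr} disproved that version for a moving target, and proved its analogue in dimensions three and higher. He and Liao \cite{hl} and, independently, Hauke-Treuer, Maynard and Pollington (see \cite[Section 1.1]{openai}) disproved it for nonzero rational and certain irrational constant targets. These constructions rely on discarding numerators and do not apply to the weak problem. Like them, we follow Duffin and Schaeffer \cite{ds} in working with blocks of denominators that have many prime factors.

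The rescaling step is the idea of Lim and Steinerberger \cite{ls}, who used it for a problem of Erd\H{o}s and Graham on harmonic sums. They replace a convergent $p/q$ of $e$ by $dp/dq$. This keeps the fraction fixed while a secondary quantity moves in small steps, so one can solve for a real $d$ that gives the desired value and then pass to a nearby admissible integer. In our setting it is the measure of a union that stays fixed and the target that moves. The counter in Lemma \ref{lem:chain} is the standard monotone coupling of coalescing random walks. Its use here was suggested by the Boolean functions of Benjamini, Schramm and Wilson \cite{bsw}, which can be evaluated from many different starting points.

\section{Proofs}
\subsection{Outline} By the Borel--Cantelli lemma, it is enough to find disjoint finite blocks of denominators, each contributing at least 1 to the series, whose intervals cover sets of summable measure. This takes three steps.
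\begin{enumerate}
\item \textit{Chains of primes.} To a squarefree modulus with prime factors $p_1<\dots<p_r$ we attach the class of all $n$ with $p_i\mid n+i$ for every $i$. Replacing $n$ by $n+1$ shortens such a chain by only one prime. A union of these classes is therefore almost invariant under short translations.
\item \textit{A finite block.} We thicken each class to an interval of length $h$. This multiplies the Duffin--Schaeffer sum by $h$, while the union stays small as long as $h$ is at most the standard deviation of the number of prime factors.
\item \textit{Rescaling.} Multiplying the denominators by $d$ does not change the measure of the union. We use the freedom in $d$ to match the given target with the one required by the block.
\end{enumerate}

\subsection{Part 1. Chains of primes.}
Let $P$ be a finite set of primes and put
$$M=\prod_{p\in P}p \qquad \mbox{and} \qquad L=\sum_{p\in P}\frac1p.$$
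Let $X$ be a sum of independent Bernoulli variables with means $1/p$, one for each $p\in P$, and write $F(k)=\mathbb{P}(X\geq k)$. We denote the number of prime factors of a divisor $b$ of $M$ by $\omega(b)$. Since
$$\frac{\varphi(M/b)}{M}=\prod_{p\mid b}\frac1p\prod_{p\mid M/b}\left(1-\frac1p\right),$$
we have
\begin{equation} \label{eq:mass}
\sum_{b\mid M,~\omega(b)\geq k}\frac{\varphi(M/b)}{M}=F(k).
\end{equation}

A \emph{chain of length $r$} for an integer $n$ is a sequence of primes $p_1<\dots<p_r$ in $P$ such that
$$p_1\mid n+1,\quad p_2\mid n+2,\quad \dots,\quad p_r\mid n+r.$$
Let $\ell(n)\geq0$ be the length of the longest chain for $n$. It depends only on $n$ modulo $M$.

\begin{lemma} \label{lem:chain}
If $n$ is uniformly distributed modulo $M$, then $\ell(n)$ has the same distribution as $X$.
\end{lemma}
\begin{proof}
Go through the primes of $P$ in increasing order, keeping a counter that starts at 0. If the counter equals $j$ when we reach $p$, we raise it to $j+1$ if $p\mid n+j+1$ and leave it unchanged otherwise.

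The primes at which the counter is raised form a chain, so its final value is at most $\ell(n)$. Conversely, let $p_1<\dots<p_r$ be any chain. We claim that the counter is at least $i$ once $p_i$ has been processed. By induction it is at least $i-1$ when we reach $p_i$, and if it equals $i-1$, then it is raised because $p_i\mid n+i$. Hence the final value is exactly $\ell(n)$.

By the Chinese remainder theorem, the residues of $n$ modulo the primes of $P$ are independent and uniform. The value of the counter when we reach $p$ depends only on the residues modulo smaller primes. Given these, the counter is raised for exactly one residue of $n$ modulo $p$. The increments are thus independent Bernoulli variables with means $1/p$.
\end{proof}

For a divisor $b=p_1\cdots p_r$ of $M$ with $p_1<\dots<p_r$, let $c_b$ be the integer with $0\leq c_b<b$ and
$$c_b\equiv-i \pmod{p_i} \qquad \mbox{for}~1\leq i\leq r.$$

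\begin{lemma} \label{lem:thick}
For all positive integers $k$ and $h$, the set
$$U(k,h)=\bigcup_{b\mid M,~\omega(b)\geq k}\left(c_b+[0,h]+b\mathbb{Z}\right)\subset\mathbb{R}$$
has density at most $F(k-h)$.
\end{lemma}
\begin{proof}
We may assume $k>h$, since otherwise $F(k-h)=1$. Let $s\in U(k,h)$ and $n=\lfloor s\rfloor$. Then $n=m+j$, where $0\leq j\leq h$ and $m\equiv c_b \pmod b$ for some $b=p_1\cdots p_r$ with $p_1<\dots<p_r$ and $r\geq k$. By the definition of $c_b$,
$$p_{i+j} \quad \mbox{divides} \quad m+i+j=n+i \qquad \mbox{for}~1\leq i\leq r-j.$$
So $p_{j+1}<\dots<p_r$ is a chain for $n$, and $\ell(n)\geq k-h$. By Lemma \ref{lem:chain}, the real numbers $s$ with $\ell(\lfloor s\rfloor)\geq k-h$ have density $F(k-h)$.
\end{proof}

The effect is already visible for $P=\{2,3,5\}$ and $k=2$. Here $c_6=1$, $c_{10}=3$, $c_{15}=8$ and $c_{30}=7$. Modulo 30, the unions of the classes $b\mathbb{Z}$ and of the classes $c_b+b\mathbb{Z}$ are, respectively,
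$$\{0,6,10,12,15,18,20,24\} \qquad \mbox{and} \qquad \{1,3,7,8,13,19,23,25\}.$$
Both have 8 elements, but only the second contains two consecutive integers. After adding $[0,2]$, the densities are $16/30$ and $15/30$.

\subsection{Part 2. A finite block.}
Suppose that $P$ consists of the primes in $(z_0,z]$, where $z_0$ is fixed and $z\to\infty$. Then $L\to\infty$, and $X$ has mean $L$ and variance between $L-1$ and $L$. The central limit theorem for sums of independent, uniformly bounded variables gives, for each fixed real $u$,
\begin{equation} \label{eq:clt}
F(k)\to G(u):=\frac{1}{\sqrt{2\pi}}\int_u^\infty e^{-t^2/2}\,dt \qquad \mbox{if} \quad k=L+(u+o(1))\sqrt L.
\end{equation}

\begin{lemma} \label{lem:block}
For every $\varepsilon>0$ there is $\kappa=\kappa(\varepsilon)>0$ with the following property. Let $P$ be the set of primes up to $z$, with $z$ sufficiently large in terms of $\varepsilon$. Then there are a set $Q$ of divisors of $M$ and numbers $\beta_q\in\mathbb{R}$ and $0<\rho_q\leq\varepsilon$, for $q\in Q$, such that
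$$\sum_{q\in Q}\frac{\varphi(q)}{q}\rho_q\geq\kappa\sqrt L$$
and such that the set
$$E=\left\{x\in\mathbb{T}:\norm{qx-\beta_q}<2\rho_q~\mbox{for some}~q\in Q\right\}$$
has measure at most $\varepsilon$.
\end{lemma}
\begin{proof}
Put
$$u=\varepsilon^{-1/2},\qquad h=\lfloor\sqrt L\rfloor,\qquad k=\lceil L+(u+1)\sqrt L\rceil.$$
Let $Q$ consist of the numbers $q=M/b$ with $b\mid M$ and $\omega(b)\geq k$, and set
$$\beta_q=\frac{c_b+h/2}{b} \qquad \mbox{and} \qquad \rho_q=\frac{h}{4b}.$$
Since $b\geq2^k\geq2^L$, we have $0<\rho_q\leq\varepsilon$ for large $z$. By \eqref{eq:mass} and \eqref{eq:clt},
$$\sum_{q\in Q}\frac{\varphi(q)}{q}\rho_q=\frac h4\sum_{q\in Q}\frac{\varphi(q)}{M}=\frac h4F(k)=\left(\frac{G(u+1)}{4}+o(1)\right)\sqrt L,$$
so we can take $\kappa=G(u+1)/5$.

If $x\in E$, then $|qx-m-\beta_q|<2\rho_q$ for some $q=M/b\in Q$ and some integer $m$. Multiplying by $b$ gives
$$\left|Mx-mb-c_b-\frac h2\right|<\frac h2,$$
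and hence $Mx\in U(k,h)$. This set has period $M$, and $k-h\geq L+u\sqrt L$. Lemma \ref{lem:thick} and Chebyshev's inequality now give $\lambda(E)\leq F(k-h)\leq u^{-2}=\varepsilon$.
\end{proof}

\subsection{Part 3. Rescaling.}
The numbers $\beta_q$ have nothing to do with a given target $y$. Suppose, however, that $d\in\mathbb{N}$ satisfies
\begin{equation} \label{eq:match}
\varphi(d)\geq d/4 \qquad \mbox{and} \qquad \norm{y_{dq}-\beta_q}<\rho_q \quad \mbox{for all}~q\in Q.
\end{equation}
Then $\norm{dqx-y_{dq}}<\rho_q$ implies $\norm{q(dx)-\beta_q}<2\rho_q$, and so $dx\in E$. The map $x\mapsto dx$ preserves $\lambda$, and therefore
\begin{equation} \label{eq:small}
\lambda\left(\left\{x \in \mathbb{T}:\norm{dqx-y_{dq}}<\rho_q~\mbox{for some}~q\in Q\right\}\right)\leq\varepsilon.
\end{equation}
The first condition in \eqref{eq:match} ensures that the series loses only a constant factor:
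\begin{equation} \label{eq:phi}
\frac{\varphi(dq)}{dq}\geq\frac{\varphi(d)}{d}\cdot\frac{\varphi(q)}{q}\geq\frac14\cdot\frac{\varphi(q)}{q}.
\end{equation}
To find such $d$ we use that $1-t\geq4^{-t}$ for $0\leq t\leq1/2$. This gives
\begin{equation} \label{eq:sigma}
\frac{\varphi(n)}{n}\geq4^{-S(n)}, \qquad \mbox{where} \quad S(n)=\sum_{p\mid n}\frac1p.
\end{equation}
We also need a theorem of Besicovitch \cite{bes}: for an integer $s\geq2$ and distinct primes $p_1,\dots,p_r$, the numbers $p_1^{e_1/s}\cdots p_r^{e_r/s}$ with integers $0\leq e_i<s$ are linearly independent over $\mathbb{Q}$.

\begin{lemma} \label{lem:sqrt}
Let $Q$ be a finite set of squarefree positive integers, let $\beta_q\in\mathbb{R}$ for $q\in Q$, and let $\rho>0$. There are infinitely many $d\in\mathbb{N}$ with $\varphi(d)\geq d/4$ and
$$\big\lVert \sqrt{dq}-\beta_q \big\rVert<\rho \qquad \mbox{for all}~q\in Q.$$
\end{lemma}
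\begin{proof}
We first solve the problem with a real number $t^2$ in place of $d$. The numbers $\sqrt q$, $q\in Q$, are linearly independent over $\mathbb{Q}$. By Kronecker's theorem \cite[Theorem 444]{hw} there are thus arbitrarily large real $t$ with
$$\norm{t\sqrt q-\beta_q}<\rho/2 \qquad \mbox{for all}~q\in Q.$$
Every integer $d$ in $(t^2,t^2+\sqrt t]$ satisfies $|\sqrt d-t|\leq1/(2\sqrt t)$. For large $t$, all of these $d$ therefore satisfy the displayed inequality of the Lemma. They form a run of $N\geq\sqrt t-1$ consecutive integers, all at most $2t^2$. Since $\sum_p p^{-2}<1/2$,
$$\sum_d S(d)\leq\sum_{p\leq2t^2}\frac1p\left(\frac Np+1\right)\leq\frac N2+\mathcal{O}(\log t)\leq N$$
for large $t$. One of these $d$ has $S(d)\leq1$, and then $\varphi(d)\geq d/4$ by \eqref{eq:sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
\begin{proof}
Let $y_q=\sqrt q$. We define $\psi$ in stages $i=1,2,\dots$. At stage $i$, apply Lemma \ref{lem:block} with $\varepsilon=2^{-i}$ and with $z$ so large that $\kappa\sqrt L\geq4$. Lemma \ref{lem:sqrt} with $\rho=\min_{q \in Q}\rho_q$ gives an integer $d$ that satisfies \eqref{eq:match} and exceeds all denominators used at earlier stages. Put
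$$\psi(dq)=\rho_q \qquad \mbox{for}~q\in Q.$$
Let $\psi$ vanish at all integers that are never used. Then $0\leq\psi\leq1/2$.

By \eqref{eq:phi}, each stage contributes at least 1 to $\sum\varphi(n)\psi(n)/n$, so the series diverges. By \eqref{eq:small}, the set of $x$ with a solution among the denominators of stage $i$ has measure at most $2^{-i}$. The Borel--Cantelli lemma shows that almost every $x$ has solutions at only finitely many stages, and each stage has finitely many denominators.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}
So far we have only used that the sum in Lemma \ref{lem:block} is unbounded. Its size $\sqrt L$ will pay for the extra divergence. Before proving this, we check that the examples from the introduction are flexible.

\subsection{Flexible targets.}
In general $y_{dq}$ does not move in small steps with $d$, and we replace rounding by equidistribution. We use Fej\'er's theorem in the form given in \cite[Chapter 1, Theorem 3.5]{kn}. Let $j \geq 1$ and let $g$ be $j$ times differentiable for large $t$. If $g^{(j)}(t)$ tends to 0, monotonically for large $t$, and $t|g^{(j)}(t)|\to\infty$, then $(g(n))_{n \geq 1}$ is equidistributed modulo 1.

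\begin{lemma} \label{lem:flex}
The following targets are flexible:
\begin{enumerate}
\item $y_q=q^a$, for every positive rational $a\notin\mathbb{Z}$ and for all but countably many real $a>0$;
\item $y_q=q/H_q$, where $H_q=1+1/2+\dots+1/q$;
\item almost every sequence of independent uniform variables in $[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a finite nonempty set $Q$ of squarefree positive integers. In case (3), the vectors $(y_{dq})_{q\in Q}$ for primes $d>\max Q$ are independent and uniform, and hence almost surely dense. This suffices because there are only countably many $Q$.

In the other two cases we claim that, for every $V\in\mathbb{N}$ and every nonzero integer vector $(m_q)_{q\in Q}$, the sequence
$$g(n)=\sum_{q\in Q}m_q\,y_{(Vn+1)q}$$
is equidistributed modulo 1.

In case (1) we have $g(n)=C(Vn+1)^a$ with $C=\sum m_qq^a$. If $a\notin\mathbb{Z}$ and $C\neq0$, Fej\'er's theorem applies with $j=\lceil a\rceil$. If $a$ is rational with fractional part $e/s$, where $0<e<s$, then $q^a$ is a positive integer multiple of $\prod_{p\mid q}p^{e/s}$, and $C\neq0$ by Besicovitch's theorem. In general $C$ is an analytic function of $a$ that is not identically zero, so it has at most countably many zeros. There are countably many choices of $Q$ and $(m_q)$, so only countably many $a$ are excluded.

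In case (2), the expansion $H_n=\log n+\gamma+\mathcal{O}(1/n)$ gives $n/H_n=n/(\log n+\gamma)+o(1)$. Hence
$$g(n)=(Vn+1)\,R(\log(Vn+1))+o(1), \qquad \mbox{where} \quad R(s)=\sum_{q\in Q}\frac{m_q\,q}{s+\gamma+\log q}.$$
The error $o(1)$ does not affect equidistribution. The rational function $R$ vanishes at infinity, and it is nonzero because its terms have distinct poles. As $R'=o(R)$ at infinity, $R+R'$ is also a nonzero rational function vanishing at infinity. It is therefore eventually monotone and asymptotic to a nonzero multiple of a negative power of $s$. The main term of $g$ has derivative $V\cdot(R+R')(\log(Vt+1))$, so Fej\'er's theorem applies with $j=1$. This proves the claim.

By Weyl's criterion, the vectors $(y_{(Vn+1)q})_{q\in Q}$ are equidistributed in $\mathbb{T}^Q$ for every $V$. Given a box of volume $v>0$, choose an integer $T>1/v$ and let $V$ be the product of the primes up to $T$. All prime factors of $Vn+1$ exceed $T$, so as $N \to \infty$,
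$$\frac1N\sum_{n\leq N}S(Vn+1)\leq\sum_{T<p\leq VN+1}\frac1p\left(\frac1p+\frac1N\right)\leq\frac1T+o(1).$$
The $n$ with $S(Vn+1)>1$ thus have upper density at most $1/T<v$, while the $n$ whose vector lies in the box have density $v$. By \eqref{eq:sigma}, some $d=Vn+1$ with $\varphi(d)\geq d/4$ gives a vector in the box.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
\begin{proof}
Write
$$w(n)=\frac{\varphi(n)}{n}\cdot\frac{1}{f(\log(n/\varphi(n)))}$$
for the weight in \eqref{eq:main}. We again work in stages $i=1,2,\dots$ and let $\psi$ vanish wherever it is not specified. At stage $i$, apply Lemma \ref{lem:block} with $\varepsilon=2^{-i}$. Since $\kappa$ does not depend on $z$ and $f(t)=o(\sqrt t)$, we can take $z$ so large that
$$L\geq3 \qquad \mbox{and} \qquad \varepsilon\kappa\sqrt L\geq4f(2L).$$
If $q\mid M$ and $\varphi(d)\geq d/4$, then \eqref{eq:phi} and \eqref{eq:sigma} give
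$$\log\frac{dq}{\varphi(dq)}\leq(1+L)\log4\leq2L,$$
and therefore
\begin{equation} \label{eq:weight}
w(dq)\geq\frac{1}{4f(2L)}\cdot\frac{\varphi(q)}{q}\geq\frac{1}{\varepsilon\kappa\sqrt L}\cdot\frac{\varphi(q)}{q}.
\end{equation}
As in the proof of Theorem \ref{thm:one}, it suffices to arrange that stage $i$ contributes at least 1 to $\sum w(n)\psi(n)$ and that its solutions $x$ form a set of measure at most $\varepsilon$.

For the first part, let $y$ be flexible. A dense subset of $\mathbb{T}^Q$ has infinitely many points in every nonempty open set, so infinitely many $d$ satisfy \eqref{eq:match}. Take one that exceeds all earlier denominators and put $\psi(dq)=\rho_q$ for $q\in Q$. The contribution to the series is at least $1/\varepsilon$ by \eqref{eq:weight} and Lemma \ref{lem:block}, and the measure bound is \eqref{eq:small}.

For the second part, let $d$ be any prime exceeding all earlier denominators. We rotate the block and keep the denominators whose targets come out close to $y^*$. For $\theta\in\mathbb{T}$, let
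$$Q_\theta=\left\{q\in Q:\norm{\beta_q+q\theta-y^*_{dq}}\leq\varepsilon\right\}.$$
Each $q \in Q$ belongs to $Q_\theta$ for a set of $\theta$ of measure $2\varepsilon$. By averaging, there is a $\theta$ with
$$\sum_{q\in Q_\theta}\frac{\varphi(q)}{q}\rho_q\geq2\varepsilon\kappa\sqrt L.$$
For $q\in Q_\theta$, put $\psi(dq)=\rho_q$ and choose $y_{dq}\equiv\beta_q+q\theta\pmod 1$ with $|y_{dq}-y^*_{dq}|\leq\varepsilon$. By \eqref{eq:weight}, the contribution to the series is at least 2. For these $q$ we have
$$\norm{dqx-y_{dq}}=\norm{q(dx-\theta)-\beta_q},$$
so every solution $x$ at this stage satisfies $dx-\theta\in E$. Such $x$ form a set of measure at most $\varepsilon$. Finally, let $y_n=y_n^*$ for all $n$ that are never used. Stage $i$ changes finitely many terms of $y^*$, each by at most $2^{-i}$, and so $y_n-y_n^*\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}
\subsection{Short intervals.}
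Let $\eta\leq1$, let $N$ be a common multiple of the moduli and let $U=\bigcup_i(a_i+[0,\eta]+b_i\mathbb{Z})$. For $0\leq t<1$, let $I(t)$ be the set of $i$ for which the fractional part of $t-a_i$ is less than $\eta$. If $i\in I(t)$, then $n+t\in U$ for all integers $n\equiv-\lfloor t-a_i\rfloor\pmod{b_i}$. Applying Rogers' theorem for each $t$, we get
\begin{align*}
D_\eta(a)&=\frac1N\int_0^1\#\{1\leq n\leq N:n+t\in U\}\,dt\\
&\geq\frac1N\int_0^1\#\{1\leq n\leq N:b_i\mid n~\mbox{for some}~i\in I(t)\}\,dt.
\end{align*}
Each $i$ lies in $I(t)$ for a set of $t$ of measure $\eta$. Every $n$ that is divisible by one of the moduli thus contributes at least $\eta$ to the last integral, and
$$D_\eta(a)\geq\frac{\eta}{N}\cdot\#\{1\leq n\leq N:b_i\mid n~\mbox{for some}~i\}=D_\eta(0).$$

\subsection{Long intervals.}
Let $\eta>1$ and write $\eta=h-1+\theta$ with an integer $h\geq2$ and $0<\theta\leq1$. Fix $0<\tau<1$ and define $u$ by $G(u)=\tau$. Let $P$ be the set of primes in $(h,z]$ and put $k=\lceil L+u\sqrt L\rceil$. As moduli we take the divisors $b$ of $M$ with $\omega(b)\geq k$, and $a$ is the vector of the corresponding $c_b$. By Lemma \ref{lem:thick} and \eqref{eq:clt}, as $z\to\infty$,
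$$D_\eta(a)\leq F(k-h)=\tau+o(1).$$

It remains to compute $D_\eta(0)$. Let $\omega_P(n)$ be the number of primes in $P$ that divide $n$. An integer $n$ is a multiple of one of the moduli if and only if $\omega_P(n)\geq k$. For $0<t<1$, the point $n+t$ therefore lies in the unshifted union if and only if $\omega_P(n-j)\geq k$ for some integer $j$ with $0\leq j\leq\eta-t$. There are $h$ such values of $j$ if $t\leq\theta$, and $h-1$ otherwise.

For $n$ uniform modulo $M$, the vector $(\omega_P(n-j))_{0\leq j<h}$ is a sum of independent, uniformly bounded vectors, one for each $p\in P$. Its coordinates have mean $L$ and variance $L+\mathcal{O}(1)$. A prime $p>h$ divides at most one of the numbers $n-j$, so distinct coordinates have covariance $-\sum_{p\in P}p^{-2}=\mathcal{O}(1)$. By the multivariate central limit theorem, the $h$ events $\omega_P(n-j)\geq k$ are asymptotically independent, each with limiting probability $\tau$. Hence
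$$\lim_{z\to\infty}D_\eta(0)=1-\theta(1-\tau)^h-(1-\theta)(1-\tau)^{h-1}>1-(1-\tau)^{h-1}\geq\tau,$$
and $D_\eta(a)<D_\eta(0)$ for large $z$. For the last assertion of the Theorem, choose $\tau<\varepsilon$, then $\eta$ so large that $(1-\tau)^{h-1}<\varepsilon$, and then $z$ sufficiently large. \qed

\begin{thebibliography}{10}

\bibitem{bsw} I. Benjamini, O. Schramm and D. B. Wilson, Balanced Boolean functions that can be evaluated so that every input bit is unlikely to be read, Proceedings of the 37th ACM Symposium on Theory of Computing (2005), 244--250.

\bibitem{bhv} V. Beresnevich, M. Hauke and S. Velani, Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer, arXiv preprint (2024).

\bibitem{bes} A. S. Besicovitch, On the linear independence of fractional powers of integers, J. London Math. Soc. 15 (1940), 3--6.

\bibitem{ct} S. Chow and N. Technau, Littlewood and Duffin--Schaeffer-type problems in Diophantine approximation, Mem. Amer. Math. Soc. 296 (2024).

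\bibitem{ds} R. J. Duffin and A. C. Schaeffer, Khintchine's problem in metric Diophantine approximation, Duke Math. J. 8 (1941), 243--255.

\bibitem{halb} H. Halberstam and K. F. Roth, Sequences, Vol. I, Clarendon Press, Oxford, 1966.

\bibitem{hw} G. H. Hardy and E. M. Wright, An introduction to the theory of numbers, 6th edition, Oxford University Press, 2008.

\bibitem{hr} M. Hauke and F. A. Ram\'irez, The Duffin--Schaeffer conjecture with a moving target, arXiv:2407.05344.

\bibitem{hl} Y. He and L. Liao, Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture for a residual set of shifts, arXiv:2609.30870.

\bibitem{hes} S. M. Hesseling and F. A. Ram\'irez, Duffin--Schaeffer examples, real residue systems, and Bohr-set primes (with an appendix by M. Hauke), arXiv:2602.23511.

\bibitem{km} D. Koukoulopoulos and J. Maynard, On the Duffin--Schaeffer conjecture, Ann. of Math. 192 (2020), 251--307.

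\bibitem{kn} L. Kuipers and H. Niederreiter, Uniform distribution of sequences, Wiley, New York, 1974.

\bibitem{ls} J. Lim and S. Steinerberger, On differences of two harmonic numbers, arXiv preprint (May 2024).

\bibitem{mr} G. Michaud and F. A. Ram\'irez, Toward Khintchine's theorem with a moving target: extra divergence or finitely centered target, arXiv:2506.04187.

\bibitem{openai} OpenAI, The weak inhomogeneous Duffin--Schaeffer conjecture, preprint, September 25, 2026, \texttt{github.com/openai/math}.

\end{thebibliography}
\end{document}
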